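\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Positively curved flying wings]{Positively curved flying wing steady Ricci solitons with prescribed eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Lai and Lee constructed steady gradient Ricci solitons with non-negative curvature operator and prescribed Ricci eigenvalues at a critical point, assuming that the largest eigenvalue is repeated. We show that whenever these eigenvalues are positive, the soliton can be chosen to have positive curvature operator. We also determine its isometry group and its geometry at infinity. If the largest eigenvalue has multiplicity $m+1\ge3$, the soliton is non-collapsed with tangent flow $\R^{n-m}\times\bS^m$. If the multiplicity is two, it is collapsed and its asymptotic cone has dimension $n-1$. The proof follows the Ricci flows coming out of ellipsoidal cones through all scales between the cone and the tip.
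\end{abstract}

\maketitle

\section{Introduction}

\subsection{Positively curved flying wings}
Self-similar solutions model singularities of the Ricci flow, and the steady ones are the basic models for slowly forming singularities. A complete manifold $(M^n,g)$ with a smooth function $f$ is a \emph{steady gradient Ricci soliton} if
\[
\Ric=\nabla^2f .
\]
The classical examples with $\Rm>0$ are Hamilton's cigar and the Bryant soliton. Lai \cite{Lai24} obtained the $\mathbb Z_2\times O(n-1)$-symmetric \emph{flying wings} as limits of expanding solitons, and Lavoyer--Peachey \cite{LP} extended her construction to $O(p)\times O(q)$ symmetry.

Chan--Lai--Lee \cite[Theorem 1.1]{CLL} proved that every list $0\le\lambda_1\le\dots\le\lambda_{n-1}=\lambda_n$ with sum $1$ occurs as the Ricci eigenvalues at a critical point of a steady soliton with $\Rm\ge0$ and the corresponding orthogonal symmetries. Their conclusion allows products. For example, it is satisfied by a product of two cigars when the list is $(a,a,b,b)$, and by the collapsed product of a cigar and a Bryant soliton when the list is $(a,a,b,b,b)$. They deduce $\Rm>0$ in certain symmetry classes, where classification results in low dimensions exclude a splitting.

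In this paper we obtain positivity on the whole range, together with the geometry at infinity.

\begin{thm}\label{thm:main}
Let $n\ge3$ and let $0<\lambda_1\le\dots\le\lambda_{n-1}=\lambda_n$ have sum $1$. Let $n_1,\dots,n_k$ be the multiplicities of the distinct values in increasing order, and write $n_k=m+1$. There is a steady gradient soliton $(M^n,g,f)$ with a critical point $p$ at which $\Ric$ has eigenvalues $\lambda_1,\dots,\lambda_n$, such that:
\begin{enumerate}
\item $\Rm>0$ everywhere;
\item the full isometry group is $O(n_1)\times\dots\times O(n_k)$;
\item if $m\ge2$, the soliton is $\kappa$-noncollapsed and its tangent flow at infinity is the round cylinder $\R^{n-m}\times\bS^m$;
\item if $m=1$, the soliton is collapsed and its asymptotic cone has dimension $n-1$.
\end{enumerate}
\end{thm}

The hypothesis $\lambda_1>0$ is necessary for (1). Taking products of these solitons, or of the cigar, with Euclidean spaces recovers \cite[Theorem 1.1]{CLL}. We do not claim that the solitons here are the ones constructed there. Letting the eigenvalues below the largest one vary gives the following.

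\begin{thm}\label{thm:cyl}
For every $1\le s\le n-2$ there is an $(s-1)$-parameter family of pairwise non-homothetic, $\kappa$-noncollapsed steady gradient solitons with $\Rm>0$ and tangent flow $\R^s\times\bS^{n-s}$ at infinity.
\end{thm}

Solitons with these tangent flows are the subject of the classification conjecture in \cite{CLL}. In dimension four, their symmetry and uniqueness have been established by Fang \cite{Fang1,Fang2}; see also Deng \cite{Deng}. In general dimensions, Bamler--Lai \cite{BL} derived the asymptotics of ancient cylindrical flows and realized their asymptotic invariant by ancient ovals and their products with Euclidean spaces. The analogous translators for mean curvature flow are due to Hoffman--Ilmanen--Martin--White \cite{HIMW}.

Two questions are not settled here. We neither remove the condition $\lambda_{n-1}=\lambda_n$ nor prove that it is necessary, and we prove no uniqueness statement.

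\smallskip
\textit{Sketch of Theorem \ref{thm:main}.}
As in \cite{Lai24,CLL}, the solitons are limits of Deruelle's expanders, and a topological argument prescribes the eigenvalues. In place of spherical polyhedra we use cones over ellipsoids, following the use of ellipsoids in \cite{HIMW}. Their links are smooth, so no smoothing is needed. The difficulty is that positivity can be lost in the limit. We show that the curvature of the limit tends to zero along one coordinate axis, which excludes a product. We then show that the sphere seen at infinity forces the corresponding eigenvalues to agree, which identifies its dimension.

\subsection{Ricci flow coming out of ellipsoidal cones}
For positive numbers $\beta=(\beta_1,\dots,\beta_n)$ let
\[
C_\beta=\Big\{(y,z)\in\R^n\times\R:\ z=\big(\textstyle\sum_a\beta_ay_a^2\big)^{1/2}\Big\}.
\]
Let $\sigma_a$ be the reflection in the coordinate $y_a$. These reflections act on the expander coming out of $C_\beta$. At each point of the $n$-th coordinate axis they single out an orthonormal frame $e_1,\dots,e_n$, up to signs.

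By an \emph{ellipsoidal limit} we mean a steady soliton $(M,g,f,p)$ with $\Ric_p>0$ that is a limit of such expanders, scaled so that $R(p)=1$, where $\beta_1\le\dots\le\beta_{n-1}=\beta_n\to\infty$. Let $g(t)$ be its Ricci flow and let $q$ be a point of the $n$-th axis with $f(q)=1$. Let $2\pi r(\tau)$ be the $g(-\tau)$-length of the orbit of $q$ under rotations of the last two coordinates.

\begin{thm}\label{thm:structure}
For an ellipsoidal limit, $R(q,-\tau)\le C/\tau$ and one of the following holds.
\begin{enumerate}
\item[(I)] The function $r$ is bounded, $M$ is collapsed, and its asymptotic cone has dimension $n-1$.
\item[(II)] For some $2\le\ell\le n-1$, the manifolds $(M,\tau^{-1}g(-\tau),q)$ converge smoothly, as $\tau\to\infty$, to $\R^{n-\ell}\times\bS^\ell$ with radius $\sqrt{2(\ell-1)}$. The sphere is tangent to the vectors $e_a$, $a\in I$, for a set $I$ with $n-1\in I\subset\{1,\dots,n-1\}$. The soliton is $\kappa$-noncollapsed, and this cylinder is its tangent flow at infinity.
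\end{enumerate}
\end{thm}

\begin{thm}\label{thm:rotation}
In case {\rm(II)}, $\Ric_p(e_a,e_a)=\Ric_p(e_b,e_b)$ for all $a,b\in I$.
\end{thm}

Theorem \ref{thm:structure} is related to the neck propagation theorem of \cite{BL}. Here, however, the dimension of the sphere may increase as the scale decreases, and the largest scales may be collapsed. The Gauss--Bonnet estimate used in its proof is in the spirit of Hamilton's area estimates.

For Theorem \ref{thm:rotation} we use Brendle's method of evolving an approximate Killing field \cite{Br13,Br20}. We control the resulting Lichnerowicz equation by one weighted integral estimate, which requires no classification of the regions away from the neck. Weights involving powers of the scalar curvature appear in the work of Bamler--Kleiner \cite{BK}.

\section{Preliminaries: solitons and local estimates}

We treat steady and expanding solitons together, with $\e\ge0$ and the normalization
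\begin{equation}\label{eq:sol}
\nabla^2f=\Ric+\tfrac\e2g,\qquad f(p)=0,\qquad R(p)=1,\qquad R+|\nabla f|^2=1+\e f .
\end{equation}
Here $p$ is the critical point and $\Rm\ge0$. Since $\nabla R=-2\Ric(\nabla f)$, the scalar curvature does not increase along the flow lines of $\nabla f$, and $R\le1$. If $\phi_t$ is generated by $-\nabla f/(1+\e t)$, then $g(t)=(1+\e t)\phi_t^*g$ is a Ricci flow for $1+\e t>0$. We write $B_t$ and $d_t$ for its balls and distances.

We use the following standard facts.

\smallskip
\noindent\textbf{(F1)} Consider complete pointed Ricci flows on $(-T_j,0]$, $T_j\to\infty$, with $\Rm\ge0$ and bounded curvature on compact time intervals. If the unit balls about the base points at time $0$ have volume bounded below, a subsequence converges to a complete ancient flow with $\partial_tR\ge0$. This follows from \cite[Corollary 11.6]{Per} and Hamilton's Harnack inequality. The volume bound holds for $\kappa$-noncollapsed ancient flows normalized by $R=1$ at the base point. This is the first step of \cite[11.7]{Per}, which is valid in all dimensions.

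\smallskip
\noindent\textbf{(F2)} Suppose the initial metrics of complete flows with bounded curvature converge in the pointed smooth sense to a manifold $X$ with bounded curvature and positive injectivity radius. Then the flows converge to the bounded curvature flow of $X$ for as long as it exists. This follows from pseudolocality \cite[10.3]{Per}, \cite{Lu} and uniqueness \cite{CZ}.

\smallskip
\noindent\textbf{(F3)} For a complete ancient flow with $\Rm\ge0$ there is $t_1$ such that, for $t\le t_1$, the image of $\Rm$ is the holonomy algebra and the universal cover is a product of flows. Each factor is Euclidean, compact, or noncompact with positive sectional curvature. A factor of the last kind has $\Rm>0$ or is K\"ahler. This follows from the strong maximum principle \cite{Ham86} and Berger's theorem; see \cite[Chapter 7]{CLN}.

\smallskip
\noindent\textbf{(F4)} The flow of a metric with $\Rm\ge0$ on $\bS^\ell$, $\ell\ge2$, shrinks to a round point \cite{Ham86,Ham88,BW}. An ancient flow on $\bS^\ell$ for which $|t|\Rm$ stays sufficiently close to its value on the shrinking round sphere is round \cite{BHS}, \cite[\S26]{Ham95}.

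\smallskip
The next statement is a rescaled form of the local curvature decay lemma of Simon--Topping, proved in all dimensions in \cite[\S3]{Lai19}.

\begin{lma}\label{lma:local}
There are $A\ge2$ and $C$, depending only on $n$, with the following property. Let $(U,g(t))$, $t\in[-\tau',-\tau]$, $0<2\tau\le\tau'$, be a possibly incomplete Ricci flow of dimension at most $n$. Assume $\Rm\ge0$ and $B_t(x,A\sqrt{\tau'})\Subset U$ for all $t$. Suppose that
\begin{equation}\tag{$V_{\tau'}$}
B_{-\tau'}(x,A\sqrt{\tau'})\ \text{has at least half of the Euclidean volume.}
\end{equation}
Then at time $-\tau$ we have $|\Rm|\le C/\tau'$ on $B(x,\sqrt{\tau'})$, and $\operatorname{inj}(x)\ge\sqrt{\tau'}/C$.
\end{lma}

\section{Expanders coming out of ellipsoidal cones}

The hypersurface $C_\beta$ is strictly convex transversally to its rays. By the Gauss equation, its link is a smooth sphere with $\Rm>1$. By Deruelle \cite{Der}, there is a unique expanding gradient soliton with $\Rm>0$ coming out of $C_\beta$, and its flow converges smoothly to the cone away from the vertex. His uniqueness and compactness theorems also show that it depends continuously on $\beta$ and inherits the isometries of the link; this is the form in which they are used in \cite{Lai24,LP,CLL}.

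The potential is proper and strictly convex, and all these isometries fix its critical point $p$. The gradient flow identifies the link equivariantly with the small level sets of $f$. Hence $\sigma_a$ acts on $T_pM$ as the reflection along a unit vector $e_a$, and the $e_a$ form an orthonormal eigenbasis of $\Ric_p$. Put
\[
\Lambda_a(\beta)=\Ric_p(e_a,e_a)/R(p).
\]
These functions are continuous, and $\Lambda_a=\Lambda_b$ if $\beta_a=\beta_b$.

For $J\subset\{1,\dots,n\}$ let $M^J$ be the common fixed set of the $\sigma_a$ with $a\notin J$. It is a totally geodesic copy of $\R^{|J|}$, in which the level sets of $f$ are spheres.

We scale the expander so that \eqref{eq:sol} holds. Thus $\e^{-1}$ is the scalar curvature at $p$ at unit time after the cone. A noncompact manifold with $0<\sec\le1$ has injectivity radius at least $\pi$. Therefore the normalized expanders with $\e\le1$ are precompact in the equivariant pointed smooth topology.

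\begin{lma}\label{lma:boundary}
Let $\beta_1\le\dots\le\beta_{n-1}=\beta_n$.
\begin{enumerate}
\item If $\beta_n\to\infty$, then $\e\to0$.
\item If $\beta_1\to0$ and $\e\le1$, then $\Lambda_1\to0$.
\end{enumerate}
\end{lma}

\begin{proof}
(1) The unit ball about the vertex has volume at most
\[
C(1+\beta_n)^{1/2}\prod_a(1+\beta_a)^{-1/2}\le C(1+\beta_n)^{-1/2}.
\]
Suppose $\e$ is bounded below, and start the flow from the cone at time $0$. Then $|\Rm|\le C/t$, and $B_1(p,1)$ has volume at least $c$. By the distance distortion estimate \cite[8.3]{Per}, this ball lies in a ball of radius $C$ about the vertex. Volumes decrease along the flow, so we have a contradiction.

(2) The angle $\vartheta$ between the two rays of the cone over the $y_1$-axis tends to $\pi$. Let $\omega$ be a limit of minimizing segments from $p$ to points going to infinity on the first axis. By Toponogov's theorem,
\[
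d(\omega(s),\sigma_1\omega(s))\ge2s\sin(\vartheta/2).
\]
Every limit of the normalized expanders therefore contains a line through $p$ that is reversed by $\sigma_1$. Its direction is $\pm e_1$, and the splitting theorem gives $\Ric_p(e_1,e_1)=0$.
\end{proof}

\begin{prop}\label{prop:KKM}
Let $\lambda$ be as in Theorem \ref{thm:main}. For every large $B$ there is $\beta$ with $\beta_1\le\dots\le\beta_n$, $\beta_n\ge B$ and $\Lambda(\beta)=\lambda$, such that $\beta_a=\beta_b$ whenever $\lambda_a=\lambda_b$.
\end{prop}

\begin{proof}
Let $\mu_1<\dots<\mu_k$ be the distinct values of $\lambda$. For $x$ in the simplex $\{x_i\ge0,\ x_1+\dots+x_k=B\}$, let $\beta$ equal $\delta+x_1+\dots+x_i$ on the $i$-th block of indices. Let $L_i(x)$ be the value of $\Lambda(\beta)$ on that block. With $L_0=\mu_0=0$, put
\[
\rho_i=\frac{L_i-L_{i-1}}{\mu_i-\mu_{i-1}} .
\]
Since $\sum n_iL_i=\sum n_i\mu_i=1$, the average of the $\rho_i$ with the positive weights $(n_i+\dots+n_k)(\mu_i-\mu_{i-1})$ is $1$. Thus $\max_i\rho_i\ge1$.

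If $i\ge2$ and $x_i=0$, then $\rho_i=0$. If $x_1=0$, then $\rho_1<1$ by Lemma \ref{lma:boundary}, provided $B$ is large and $\delta$ is small. So the closed sets $\{\rho_i=\max_l\rho_l\}$ cover the simplex, and the $i$-th set misses the face $x_i=0$. By the Knaster--Kuratowski--Mazurkiewicz lemma they have a common point. At that point every $\rho_i$ equals $1$.
\end{proof}

\section{Geometry at infinity of ellipsoidal limits}

In this section we prove Theorem \ref{thm:structure}. Let $(M_j,g_j,f_j,p_j)$ be normalized expanders converging to an ellipsoidal limit $M$, so that $\e_j\to0$. We define $q$ and $r$ on $M_j$ as on $M$, and often omit the index $j$. The constants $c,C>0$ do not depend on $j$, and we pass to subsequences freely.

\subsection{Area and distance to the rotation axis}
Since $\Ric_p>0$ in the limit, $R\le1-c$ and $|\nabla f|\ge c$ on $\{f\ge1/4\}$. The function $F=(1+\e t)\phi_t^*f$ satisfies
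\[
\partial_tF=R_g\circ\phi_t-1,\qquad \nabla^2F=\Ric+\frac{\e}{2(1+\e t)}\,g(t).
\]
Together with \eqref{eq:sol}, this gives at $(q,-\tau)$, for $1\le\tau<1/\e$,
\begin{equation}\label{eq:F}
c\tau\le F\le1+\tau,\qquad |\nabla F|\ge c .
\end{equation}
Let $\cA=M^{\{1,\dots,n-2\}}$ be the axis of the rotations of the last two coordinates.

\begin{lma}\label{lma:area}
At time $-\tau$, for $1\le\tau<1/\e$:
\begin{enumerate}
\item for distinct $a,b\le n-1$, the two-sphere $\{F=F(q)\}\cap M^{\{a,b,n\}}$ has area at least $c\tau$;
\item $d_{-\tau}(q,\cA)\ge c\tau/(1+r(\tau))$.
\end{enumerate}
\end{lma}

\begin{proof}
We work with the fixed metric $g$. Let $S=\{f=s\}\cap M^{\{a,b,n\}}$ with $s\ge1/4$, and let $W(s)$ be its area. Its second fundamental form is $\nabla^2f/|\nabla f|$, so its Gauss curvature lies between $0$ and $C(\tr_S\Ric+\e)$. By Gauss--Bonnet,
\[
W'(s)=\int_S\frac{\tr_S\Ric+\e}{|\nabla f|^2}\ge\frac{\max\{c,\e W\}}{1+\e s}.
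\]
The first bound gives $W\ge cs$ for $1/2\le s\le1/\e$. The second shows that $W/(1+\e s)$ is non-decreasing. Hence $W(s)\ge cs$ for all $s\ge1/2$.

Let $q_s$ be the point of the positive $n$-th axis with $f=s$, and let $\varrho(s)$ be its orbit radius. The function $\varrho$ is increasing. The level set $\Sigma=\{f=s\}$ has $\sec\ge0$. Its orbit space is isometric to the totally geodesic hemisphere $H$ in $\Sigma\cap\operatorname{Fix}\sigma_{n-1}$ that contains $q_s$, and $\partial H=\Sigma\cap\cA$.

The distance to $\partial H$ is concave on $H$ \cite{CG}. Let $D$ be its value at $q_s$. Some vector $\pm e_a$ with $a\le n-2$ has inner product at least $n^{-1/2}$ with a shortest direction to $\partial H$. The geodesic in this direction therefore reaches $\partial H$ within length $\sqrt nD$. It is a meridian of the surface of revolution $\Sigma\cap M^{\{a,n-1,n\}}$. Along this meridian the orbit radius is concave and is even about $q_s$. Hence
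\[
cs\le4\pi\sqrt n\,D\varrho(s).
\]

Now take a path in $M_j$ from $q_s$ to $\cA$, with $s\ge1$. If it meets $\{f=s/2\}$, its length is at least $s/(2\sqrt{1+\e s})$. Otherwise, project it to that level set along the gradient lines. This does not increase length, since $f$ is convex. Thus
\[
d(q_s,\cA)\ge c\min\{s/\sqrt{1+\e s},\ s/\varrho(s)\}.
\]
Finally, $(M_j,g(-\tau),q)$ is isometric to $(M_j,(1-\e\tau)g,q_s)$, where $(1-\e\tau)s=F(q,-\tau)$. Both assertions follow from \eqref{eq:F}.
\end{proof}

\subsection{Limits at intermediate scales}
A \emph{scale} is a sequence $\tau_j\to\infty$ with $\tau_j<1/\e_j$. Its rescaled flows are $(M_j,\tau_j^{-1}g_j(\tau_jt),q)$.

Suppose these converge smoothly at a time $t<0$ with $\limsup\e_j\tau_j|t|<1$. By \eqref{eq:F}, the function $F-F(q)$, normalized to have unit gradient at $q$, has Hessian $O(\tau_j^{-1/2})$ on compact sets. It therefore converges to a function $\zeta$ with parallel gradient $e_n$. The reflections $\sigma_1,\dots,\sigma_{n-1}$ fix $q$ and pass to the limit. Every subspace of the tangent space at $q$ that they preserve is spanned by some of the $e_a$.

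Fix a metric on the space of complete pointed manifolds that induces smooth convergence. For $\ell\ge2$, let $\mathbf d_j^\ell(\tau)$ be the sum of $|r(\tau)^2/\tau-2(\ell-1)|$ and the distance from $(M_j,\tau^{-1}g_j(-\tau),q)$ to the cylinder in Theorem \ref{thm:structure}. Call a scale \emph{$\ell$-round} if $\e_j\tau_j\to0$ and $\mathbf d_j^\ell(\tau_j)\to0$.

\begin{lma}\label{lma:continue}
Suppose that at some scale the rescaled metrics at $t=-1$ converge to a manifold $X$ with universal cover $\R^{n-\ell}\times N$, where $N$ is compact or a point. Then $\ell\ge2$, $N$ is diffeomorphic to $\bS^\ell$, and the flow of $N$ becomes extinct at $t=0$. Moreover, there is an $\ell$-round scale.
\end{lma}

\begin{proof}
The manifold $X$ has bounded geometry. By (F2), the rescaled flows converge to the locally product flow up to its first singular time $T$. The rescaled curvature at $(q,0)$ is at least $c\tau_j$, so $T\le0$. In particular $N$ is not a point, and $\ell\ge2$.

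Fix $t\in(-1,T)$. The tangent space at $q$ of the image $\bar N$ of $N$ is spanned by vectors $e_a$, $a\in I$, with $n\notin I$. So $\bar N$ is the component through $q$ of the set where $\zeta=0$ and all $\sigma_a$ with $a\notin I\cup\{n\}$ have a fixed point. Being compact, it is the smooth limit of the spheres $\{F=F(q)\}\cap M_j^{I\cup\{n\}}$. Hence $\bar N\cong\bS^\ell$, and the covering $N\to\bar N$ is a diffeomorphism.

By (F4), $N$ shrinks to a round point at time $T$. By Lemma \ref{lma:area}(1), it contains a totally geodesic two-sphere of area at least $c|t|$ at each time $t<T$. This forces $T=0$.

Choose $a\in I$ with $a\le n-2$. The rotations of the last two coordinates fix the points where the above spheres meet the $a$-th axis. They therefore converge to isometries of $X$ that preserve $\bar N$. So $\bar N$ contains the orbit of $q$, and $n-1\in I$. This orbit is a fixed curve of reflections, and it converges after rescaling to a great circle as $t\to0$.

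No nontrivial deck transformation preserves the lift of $\bar N$ through $q$. Hence the blow-up of $X$ at $(q,0)$ is the round cylinder. A diagonal sequence is an $\ell$-round scale.
\end{proof}

\begin{lma}\label{lma:nocap}
There is $\eta_0(n)>0$ with the following property. Let $X$ be a complete ancient limit at a scale with $\e_j\tau_j\to0$. Let $Z$ be a positively curved noncompact factor of its universal cover, as in {\rm(F3)}, and denote the base point of $Z$ by $q$. Then:
\begin{enumerate}
\item $Z$ has no geodesic loop at $q$;
\item for all sufficiently negative $t$, $|\Rm_Z|\ge\eta_0/|t|$ somewhere in $B_t(q,2A\sqrt{|t|})$.
\end{enumerate}
\end{lma}

\begin{proof}
A reflection cannot interchange two factors of dimension at least two. Hence $T_qZ$ is spanned by some of the $e_a$ with $a\le n-1$, and $Z$ has an isometry with differential $-\mathrm{id}$ at $q$. The supremum of the Busemann functions of all rays from $q$ is convex and invariant under this isometry, so it is minimal at $q$. Its minimum set is totally convex, and is a single point because $\sec>0$ \cite{CG}. This proves (1).

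Suppose (2) fails at times $t_i\to-\infty$. By (1), the injectivity radius at $q$ equals the conjugate radius. So $(V_{|t_i|})$ holds in $Z$ if $\eta_0$ is small. Lemma \ref{lma:local} gives $|\Rm_Z|(q,t_1)\le C/|t_i|\to0$, which contradicts positivity.
\end{proof}

\subsection{From the cone to the tip}
We first treat the initial scale and the range in which the orbit of $q$ is collapsed.

\begin{lma}\label{lma:collapsed}
Either there is an $\ell$-round scale for some $\ell\ge2$, or $M$ satisfies {\rm(I)} and $R(q,-\tau)\le C/\tau^2$.
\end{lma}

\begin{proof}
Rescale by $\e_j$, so that the flow starts from the cone at $t=-1$. There $q$ lies on the ray over the $y_n$-axis. Its squared distance from the vertex is $4F(q,-1/\e_j)$, which tends to infinity by \eqref{eq:F}. Its height $z_0$ therefore tends to infinity as well. The cone is
\[
\sum_a\frac{y_a^2}{\alpha_a^2}=\frac{z^2}{z_0^2},\qquad \alpha_a=\frac{z_0}{\sqrt{\beta_a}},\qquad \alpha_1\ge\dots\ge\alpha_{n-1}=\alpha_n .
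\]
We will choose $\tau_j<1/\e_j$ so close to $1/\e_j$ that the metrics $\tau_j^{-1}g_j(-\tau_j)$ have the same pointed limits as these cones.

If $\alpha_n$ is bounded below, the cones based at $q$ converge to Euclidean space or to the product of a Euclidean space and an ellipsoid. Lemma \ref{lma:continue} then gives a round scale.

Assume $\alpha_n\to0$. Lemma \ref{lma:area}(2) shows that the rescaled distance from $q$ to $\cA$ tends to infinity, so $\alpha_{n-2}\to\infty$. The rescaled orbit radius on the cone is
\[
\alpha_n\Big(z^2/z_0^2-\sum_{a\le n-2}y_a^2/\alpha_a^2\Big)^{1/2}.
\]
Hence the universal covers of $M_j\setminus\cA$, based at a lift of $q$ and rescaled at time $-\tau_j$, converge to $\R^n$. From now on $(V_\tau)$ refers to these covers. In particular $(V_{\tau_j})$ holds.

Choose $Q=Q(n)$ so large that, when $\tau'\ge Q\tau$, the conclusion of Lemma \ref{lma:local} implies
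\begin{equation}\label{eq:flat}
(V_\tau)\qquad\text{and}\qquad R(q,-\tau)\le\frac1{4\tau}.
\end{equation}
By Lemma \ref{lma:area}(2), there is $0<\theta<1$ such that $1+r(\tau)\le\theta\sqrt\tau$ implies $d_{-\tau}(q,\cA)>AQ\sqrt\tau$. Let $\tau_j^*$ be the least number such that the former inequality holds on $[\tau_j^*,\tau_j]$. Equality holds at $\tau_j^*$. Since $r$ is increasing and $r(\tau_j)=o(\sqrt{\tau_j})$, we have $\tau_j^*/\tau_j\to0$.

Distances increase backwards in time. So for $\tau\ge\tau_j^*$, Lemma \ref{lma:local} applies to any $\tau'\in[Q\tau,Q^2\tau]$ for which $(V_{\tau'})$ holds. Induction starting from $\tau_j$ gives \eqref{eq:flat} on all of $[\tau_j^*,\tau_j/Q]$.

Since $(\log r)'=\Ric(e_{n-1},e_{n-1})\le R$, on this interval we have
\[
1+r(\tau)\le\theta\sqrt{\tau_j^*}\,(\tau/\tau_j^*)^{1/4},\qquad d_{-\tau}(q,\cA)\ge c\sqrt{\tau_j^*}\,(\tau/\tau_j^*)^{3/4}.
\]
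Fix a large value of $\tau/\tau_j^*$ and let $j$ be large. We can then apply Lemma \ref{lma:local} again to obtain
\begin{equation}\label{eq:better}
|\Rm|\le C/\tau'\ \text{ on }B_{-\tau}(q,\sqrt{\tau'}),\qquad \tau'=c\,\tau_j^*(\tau/\tau_j^*)^{3/2}.
\end{equation}

\emph{Case 1: $\tau_j^*\to\infty$.} At time $-\tau_j^*$ the cover has bounded geometry at radius $\sqrt{\tau_j^*}$, and $r\ge c\sqrt{\tau_j^*}$. So $M_j$ is noncollapsed there, and (F1) gives an ancient limit. By \eqref{eq:better} and Lemma \ref{lma:nocap}(2), it has no positively curved noncompact factor. Lemma \ref{lma:continue}, applied at a time as in (F3), gives a round scale.

\emph{Case 2: $\tau_j^*$ is bounded.} Then \eqref{eq:better} gives $R(q,-\tau)\le C\tau^{-3/2}$ on $M$, so $r$ is bounded on $M$. Now $d_{-\tau}(q,\cA)\ge c\tau$, and we may take $\tau'=c\tau^2$ in Lemma \ref{lma:local}. Consequently the ball of radius $c\tau$ about $\phi_{-\tau}(q)$ in $(M,g)$ has curvature $O(\tau^{-2})$, and its cover has injectivity radius at least $c\tau$ at the center.

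The orbit radius is concave on the orbit space, so it is bounded on a concentric smaller ball. The orbit space itself is locally isometric to the totally geodesic hypersurface $\operatorname{Fix}\sigma_{n-1}$. After scaling by $\tau^{-2}$, these balls therefore collapse with bounded curvature to a manifold of dimension $n-1$. Their centers are at distance $O(\tau)$ from $p$, which proves (I).
\end{proof}

We next pass from a round scale to the tip.

\begin{lma}\label{lma:neck}
Let $\ell$ be the largest integer for which some subsequence has an $\ell$-round scale $\tau_j$. Along this subsequence, for every small $\eta>0$ there is $T$ such that $\mathbf d_j^\ell\le\eta$ on $[T,\tau_j]$ for large $j$.
\end{lma}

\begin{proof}
Otherwise there are $\tau_j^*\to\infty$ with $\mathbf d_j^\ell(\tau_j^*)=\eta$ and $\mathbf d_j^\ell\le\eta$ on $[\tau_j^*,\tau_j]$. By (F2), $\tau_j/\tau_j^*\to\infty$. By (F1), there is an ancient limit $X$ at scale $\tau_j^*$. At each time $t\le-1$, a large ball about $q$ in $|t|^{-1}g(t)$ is close to the cylinder. We call this ball the neck.

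On the neck let $P$ be the sum of the eigenspaces of the $\ell$ largest Ricci eigenvalues. All planes in $P$ have positive curvature. Hence, for $t\le t_1$, $P$ is tangent to a single de Rham factor.

The orbit of $q$ is a closed geodesic in $\{\zeta=0\}$, of length close to $2\pi\sqrt{2(\ell-1)|t|}$. It is nearly tangent to $P$ and is contractible in the neck. Its lift thus projects to a nontrivial closed geodesic in that factor. By Lemma \ref{lma:nocap}(1), the factor is compact. All other factors have small curvature on the neck, so Lemma \ref{lma:nocap}(2) excludes positively curved noncompact factors.

Therefore Lemma \ref{lma:continue} applies at time $t_1$, with $\dim N\ge\ell$. Maximality of $\ell$ gives $\dim N=\ell$. Now $N$ is tangent to $P$, and it lies in the neck by Myers' theorem. By (F4), it is a shrinking round sphere, and it becomes extinct at time $0$.

So $X$ is a quotient of the exact cylinder. A nontrivial deck transformation would produce, for very negative $t$, a noncontractible loop inside the simply connected neck. Hence $X$ is the cylinder, and the orbit of $q$ is a great circle. This contradicts $\mathbf d_j^\ell(\tau_j^*)=\eta$.
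\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By Lemmas \ref{lma:collapsed} and \ref{lma:neck}, either (I) holds or the convergence in (II) holds. In both cases $R(q,-\tau)\le C/\tau$.

In the second case the sphere is tangent to a coordinate subspace, which is independent of large $\tau$ by continuity. This subspace contains $e_{n-1}$, because the orbit of $q$ converges to a great circle. It does not contain $e_n$, which converges to a parallel vector field.

Fix any space-time base point. Join it to $q$, stay at $q$ until time $-\tau/2$, and then move within the neck. This shows that the reduced distance is at most $C$ on $B_{-\tau}(q,\sqrt\tau)$ for large $\tau$, with $C$ independent of the base point. Thus all reduced volumes are uniformly bounded below, and $M$ is $\kappa$-noncollapsed \cite[7.3]{Per}. The same bound identifies the cylinder with Perelman's asymptotic shrinker. This agrees with the tangent flow at infinity \cite{CMZ}.
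\end{proof}

\section{Rotations of the asymptotic sphere}

We now prove Theorem \ref{thm:rotation}. Let $M$ be as in (II), and write $\tau=-t$ with $\tau$ large. Let $\Lambda_+$ be the largest eigenvalue of $\Ric$, so that $2\Lambda_+\le R$. On a steady soliton, $\partial_tR=2\Ric(\nabla f,\nabla f)\ge0$.

By (F1), $|\nabla R|\le CR^{3/2}$, and $R\le CR(x,t)$ on $B_t(x,R(x,t)^{-1/2})$. The second variation argument of \cite[8.3]{Per}, applied with the respective curvature scales at the two endpoints, gives
\begin{equation}\label{eq:dist}
-\partial_td_t(q,x)\le C\big(\sqrt{R(x,t)}+\tau^{-1/2}\big).
\end{equation}

\subsection{A weighted integral estimate}

\begin{lma}\label{lma:dich}
There is $c_0>0$ such that at every point one of the following holds:
\begin{enumerate}
\item $2\Lambda_+\le(1-c_0)R$;
\item $\partial_tR\ge R^2/2$ and $|\nabla R|^2\le R^3/64$.
\end{enumerate}
\end{lma}

\begin{proof}
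Suppose (2) fails along a sequence of points with $2\Lambda_+/R\to1$. Normalize $R=1$ at these points and take a limit by (F1). At the base point, $\Rm$ vanishes on $\wedge^2v^\perp$, where $v$ is a top eigenvector of $\Ric$.

By the strong maximum principle, the image of $\Rm$ is a Lie algebra. It lies in $v\wedge v^\perp$, so it has dimension one. The universal cover is therefore the product of $\R^{n-2}$ and a $\kappa$-noncollapsed ancient surface. This surface has bounded curvature, since otherwise point picking would produce a nonflat surface containing a line. Hence it is a round sphere \cite[11.3]{Per}. There $\partial_tR=R^2$ and $\nabla R=0$, which is a contradiction.
\end{proof}

For a small constant $\delta>0$ put $\gamma=1+\delta/8$ and
\[
D=\frac{d_t(q,\cdot)}{\sqrt\tau},\qquad w=\tau^{-n/2}(1+\tau R)^{-\delta}e^{-D}.
\]
For a bounded solution $h$ of the Lichnerowicz heat equation $\partial_th=\Delta_Lh$, define
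\[
\cE(\tau)=\int_M|h|^\gamma w\,dg(t).
\]

\begin{lma}\label{lma:lyap}
If $\delta$ is small, there are constants $C,D_0$ such that
\[
\tau\frac{d\cE}{dt}\le-\cE+C\int_{\{D\le D_0\}}|h|^\gamma w\,dg(t).
\]
\end{lma}

\begin{proof}
In a basis diagonalizing $h$ we have
\[
\sum_{i,l}\sec(e_i,e_l)h_{ii}h_{ll}\le\Lambda_+|h|^2 .
\]
So $(\partial_t-\Delta)|h|\le2\Lambda_+|h|$ weakly. Integrate by parts and absorb the gradient of $|h|$. This gives $d\cE/dt\le\int|h|^\gamma w\,\Theta\,dg(t)$, where
\[
\Theta=2\gamma\Lambda_+-R+\partial_t\log w+\frac{\gamma}{4(\gamma-1)}|\nabla\log w|^2 .
\]
Since $|\nabla D|\le\tau^{-1/2}$, \eqref{eq:dist} yields
\[
\Theta\le(2\Lambda_+-R)+\frac\delta8R-\frac{\delta\tau\,\partial_tR}{1+\tau R}+8\delta\frac{|\nabla R|^2}{R^2}+C\sqrt{\frac R\tau}+\frac{C-D/2}{\tau}.
\]
Here $C$ may depend on $\delta$.

In case (2) of Lemma \ref{lma:dich}, the first four terms sum to at most $-\delta R/4+C/\tau$. In case (1) the same bound holds if $\delta$ is small compared with $c_0$, because $\partial_tR\ge0$ and $|\nabla R|^2/R^3$ is bounded. The term $-\delta R/4$ absorbs $C\sqrt{R/\tau}$ up to an error $C/\tau$. Hence $\tau\Theta\le C-D/2$, which proves the lemma.
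\end{proof}

Fix distinct $a,b\in I$. Call a tensor or vector field \emph{odd} if each of $\sigma_a$ and $\sigma_b$ changes its sign.

\begin{lma}\label{lma:decay}
There are $\nu,C,\tau_0>0$ such that every bounded odd solution $h$ on $[-T,-\tau_0]$ satisfies
\[
\cE(\tau)^{1/\gamma}\le C(\tau/T)^\nu\,\cE(T)^{1/\gamma}\qquad(\tau_0\le\tau\le T).
\]
\end{lma}

\begin{proof}
By Lemma \ref{lma:lyap}, $\cE$ grows by at most a bounded factor over a bounded ratio of times. It thus suffices to find $L$ such that $\cE(T/L)\le\cE(T)/2$ for all large $T$.

Fix $L>2$. Take $T_i\to\infty$ and odd solutions with $\cE(T_i)=1$, and rescale parabolically by $T_i$. Interior estimates give a smooth subsequential limit $h$ on the shrinking cylinder for $-1<t\le-1/L$. It grows at most exponentially in the Euclidean variable $x$. At $t=-1/2$ it satisfies $|h|\le Ce^{C|x|}$, with $C$ independent of $L$. The reflections $\sigma_a,\sigma_b$ act only on the sphere factor.

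Decompose $h$ into its spherical trace, its trace-free spherical part, its mixed part and its Euclidean part. In parallel orthonormal frames, each part evolves by
\[
\Delta_{\R^{n-\ell}}+\frac{\Delta_{\bS^\ell}+c'}{2(\ell-1)\tau},
\]
where $\Delta_{\bS^\ell}$ is the rough Laplacian of the unit sphere and $c'=2(\ell-1),-2,0,0$, respectively.

By oddness, the spherical trace and the Euclidean components contain no spherical harmonics of degree less than two. On them $\Delta_{\bS^\ell}\le-2(\ell+1)$. On one-forms, $\Delta_{\bS^\ell}\le-1$. So $\Delta_{\bS^\ell}+c'\le-1$ on all four parts. The root mean square $H(x,t)$ of $|h|$ over the sphere therefore satisfies
\[
(\partial_t-\Delta_{\R^{n-\ell}})H\le-\frac{H}{2(\ell-1)\tau}.
\]
Comparison with the Euclidean heat flow gives $H\le C\tau^{1/(2\ell-2)}$ for $|x|\le D_0$ and $1/L\le\tau\le1/2$.

Insert this bound in Lemma \ref{lma:lyap} and integrate. We obtain $\limsup_i\cE(T_i/L)\le CL^{-c}$, with $C,c$ independent of $L$. Taking $L$ large completes the proof.
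\end{proof}

\subsection{Construction of the Killing field}

\begin{proof}[Proof of Theorem \ref{thm:rotation}]
For large $T$, transfer the infinitesimal rotation of the $(e_a,e_b)$-plane from the cylinder to $(M,g(-T))$. Cut it off at a rescaled radius tending slowly to infinity, and take its odd part. With these initial data solve
\[
\partial_tY=\Delta Y+\Ric(Y).
\]
Then $h=\mathcal L_Yg$ is odd and solves $\partial_th=\Delta_Lh$ \cite{Br20}. Also $\partial_tY=\operatorname{div}h-\frac12\nabla\tr h$. By construction, $\cE(T)\to0$ as $T\to\infty$. Lemma \ref{lma:decay} and interior estimates give
\begin{equation}\label{eq:hsmall}
\tau|\nabla^2h|(q,-\tau)\le o(1)(\tau/T)^\nu\qquad(\tau_0\le\tau\le T/2).
\end{equation}

We check that $Y$ decays more slowly. By oddness, $Y(q)=0$, and the endomorphism $\nabla Y(q)$ has entries only between $e_a$ and $e_b$. Let $u(\tau)$ be its norm. The rescaled fields converge on the cylinder to the stationary rotation field, so $u(T/2)\ge1$ for large $T$.

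At a zero of $Y$, the endomorphism $\nabla Y$ does not depend on the connection. Moreover, $\Ric(e_a,e_a)-\Ric(e_b,e_b)=o(1/\tau)$ at $q$. After increasing $\tau_0$ we therefore have
\[
|u'|\le\frac{\nu}{2\tau}u+C|\nabla^2h|(q,-\tau).
\]
With \eqref{eq:hsmall}, this gives $u(\tau)\ge\frac12(\tau/T)^{\nu/2}$ for $\tau_0\le\tau\le T/2$ and large $T$.

By Lemma \ref{lma:decay}, $h/u(\tau_0)$ now tends to zero locally smoothly at time $-\tau_0$ as $T\to\infty$. The fields $Y/u(\tau_0)$ have a one-jet of unit size at $q$. Since $\nabla^2Y=\Rm*Y+\nabla h*g$, they subconverge to a nonzero odd Killing field.

By oddness, this field vanishes at $p$, and its derivative there is a nonzero multiple of $e_a\wedge e_b$. This derivative commutes with $\Ric_p$, which proves the theorem.
\end{proof}

\section{Steady solitons with prescribed eigenvalues}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:KKM} with $B\to\infty$. By Lemma \ref{lma:boundary}(1), $\e\to0$. The normalized expanders subconverge to an ellipsoidal limit $(M,g,f,p)$ with $\Ric_p(e_a,e_a)=\lambda_a$. The group $G=O(n_1)\times\dots\times O(n_k)$ acts on it faithfully by isometries. The function $f$ is convex with a nondegenerate minimum, so $M$ is diffeomorphic to $\R^n$.

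(1) Consider the de Rham decomposition of $M$. No factor is flat, since $\Ric_p>0$. Each reflection preserves each factor, so their tangent spaces at $p$ are coordinate subspaces. The $n$-th axis is a geodesic through $p$, and hence lies in one factor. A second factor would give a positive lower bound for $R$ along that axis. But $R(\phi_{-\tau}q)\to0$ by Theorem \ref{thm:structure}. Thus $M$ is irreducible.

By (F3), either $\Rm>0$ or $M$ is K\"ahler. In the latter case $n\ge4$, and each reflection takes the parallel complex structure $J$ to $\pm J$. This is impossible for a reflection in a hyperplane.

(2) Since $\Ric>0$ and $R+|\nabla f|^2=1$, the point $p$ is the unique maximum of $R$. Every isometry fixes $p$ and preserves $\Ric_p$. Hence it belongs to $G$.

(3), (4) Suppose case (I) of Theorem \ref{thm:structure} holds. If $m\ge2$, Lemma \ref{lma:area}(1) applied with three indices in the last block gives $4\pi r(\tau)^2\ge c\tau$. This contradicts the boundedness of $r$. So $m=1$.

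Suppose case (II) holds. The stabilizer $O(m)\subset O(m+1)$ of $q$ acts irreducibly on the span of $e_{n-m},\dots,e_{n-1}$. Since $n-1\in I$, all these indices lie in $I$. Conversely, Theorem \ref{thm:rotation} gives $\lambda_a=\lambda_{n-1}$ for every $a\in I$. Hence $I=\{n-m,\dots,n-1\}$, and $m=\ell\ge2$.

Thus (I) holds exactly when $m=1$. Otherwise (II) holds with $\ell=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyl}]
Take $m=n-s$ in Theorem \ref{thm:main}, and let the $s-1$ eigenvalues below the largest one vary. The normalized Ricci spectrum at the unique maximum of $R$ is a homothety invariant.
\end{proof}

\end{document}
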